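# A short proof of the characterization theorem for conditional bisimilarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hülsbusch, König, Küpper and Stoltenow proved that three definitions of conditional bisimilarity for reactive systems agree, that the resulting relation is a congruence, and that it admits a compatible up-to-context technique. We derive all of this, in the original generality, from one elementary lemma. The lemma replaces the families of answering steps in the definition by ordinary bisimulation steps, one environment at a time. The same proof covers the variant with finite families of answers. We also show that this variant can differ from conditional environment congruence, which answers a question of the four authors.

## 1. Introduction

Conditional bisimilarity expresses that two agents behave alike provided that their environment satisfies a given condition. It was introduced by Hülsbusch, König, Küpper and Stoltenow [1] for the reactive systems of Leifer and Milner [2], extended with application conditions as in [3, 4].

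The main result of [1] is that the definitions by context steps, by representative steps and by environment steps give the same conditional congruence, and that membership can be proved up to context. Theorem 1 below states this in full. It comprises Lemma 4.11, Theorems 4.17, 5.9, 5.10, 5.16 and 6.4, and Corollaries 5.15 and 5.18 of the journal version of [1].

### The known proofs

There are two routes in [1]: a direct one, and a shorter lattice-theoretic one at the end of its Section 5. I know of no later simplification.

In the definition, one step is answered by a *family* of steps whose conditions must cover a given condition. Even the shorter route constructs or unpacks such families in five separate arguments: transitivity in Lemma 4.11, Theorem 5.9, Lemma 5.14, and the two inclusions of Theorem 6.4. It also invokes the general theory of compatible functions.

### What is new

We eliminate the families once, at the start, by proving for *arbitrary* conditional relations $X,R$ that

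$$X\subseteq F_{\rm ctx}(R)\iff uX\subseteq F_{\rm env}(R).$$

Here $F_{\rm ctx}$ is the operator defining conditional bisimulation, $u$ is closure under contexts, and $F_{\rm env}$ is the ordinary bisimulation test, applied in each environment separately. This changes the proof as follows.

| Task | In [1] | Here |
|---|---|---|
| Closure under contexts, compatibility | Relabel answer families, then apply lattice theory | The equivalence and $uu=u$ |
| Representative steps suffice | Shift an answer family and its covering implication | Transport one step in one environment |
| Transitivity | Doubly indexed families, condition strengthening, distributivity | Compose two ordinary bisimulations |
| Environment characterization | Two further coinductions, after proving congruence | The same equivalence |

The whole proof is Section 3, and it quotes no outside result. Section 4 obtains the finite-answer variant from the same proof. It also gives a new counterexample, which settles the question posed after Theorem 6.4 of [1].

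### Credit

Reading a symbolic bisimulation as a family of ordinary ones goes back to Hennessy and Lin [5]; see also [6]. In [1], a cover is built environment by environment in the proof of Theorem 6.4, after the rest of the theory is in place. We use that idea at the level of the operators and deduce the rest from it. Factoring a step through a representative one is the standard device of [2, 7, 8], also used in [1]. The translation (1) below appears in [4, Lemma 22] and is immediate from the definitions.

## 2. Definitions and statement

The definitions are those of [1], in set notation.

Fix a small category with a distinguished object $0$. We write $fg$ for "$f$, then $g$". An *agent* at $J$ is an arrow $0\to J$. An *environment* at $J$ is an arrow with domain $J$. Quantifiers range over data for which the expressions are well typed.

**Representative squares.** For arrows $x,y$ with a common domain, we are given a set $\kappa(x,y)$ of pairs $(f_0,c_0)$ with $xf_0=yc_0$. Whenever $xf=yc$, there must be $(f_0,c_0)\in\kappa(x,y)$ and an arrow $g$ with $f=f_0g$ and $c=c_0g$.

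**Conditions.** We identify a condition over $J$ with the set of environments at $J$ that satisfy it. Equivalent conditions are also treated as equal in [1], for instance in Remark 5.8. The *shift* of $C$ along $f$ is

$$C/f=\{d: fd\in C\}.$$

Theorem 1 needs only that the set $\mathrm{true}$ of all environments at $J$ is a condition, and that conditions are closed under binary intersection and shift. The appendix verifies this for the nested conditions used in [1].

**Steps.** Fix a set of *rules* $(\ell,r,P)$, where $\ell,r$ are agents at the same object and $P$ is a condition over that object.

- An *environment step* $a\leadsto_d a'$ holds if $a=\ell c$, $a'=rc$ and $cd\in P$, for some rule and some arrow $c$. A *reaction* is an environment step with $d=\mathrm{id}$.
- A *context step* $a\xrightarrow{f,A}a'$, where $A$ is a condition, holds if $af=\ell c$, $a'=rc$ and $A\subseteq P/c$, for some rule and some arrow $c$.
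- Such a step is *representative* if moreover $(f,c)\in\kappa(a,\ell)$ and $A=P/c$.

**Relations.** A *conditional relation* is a set of triples $(a,b,C)$, where $a,b$ are agents at the same object and $C$ is a condition over it. The closure of $R$ under contexts is

$$uR=\{(af,\,bf,\,C/f):(a,b,C)\in R,\ f\text{ an arrow}\}.$$

The map $u$ is monotone. Since $C/\mathrm{id}=C$ and $(C/f)/g=C/(fg)$, we have $R\subseteq uR=uuR$. Call $R$ *closed* if $uR=R$. A *conditional congruence* is a closed relation $R$ such that, for each condition $C$ over each object $J$, the set $\{(a,b):(a,b,C)\in R\}$ is an equivalence on the agents at $J$.

The *slice* of $R$ at an environment $d$ is the binary relation given by

$$a\mathrel{R_d}b\iff (a,b,C)\in R\text{ for some }C\ni d.$$

**Bisimulations.** Given a triple $(a,b,C)$, say that a step $a\xrightarrow{f,A}a'$ is *answered in $R$* if there is a possibly infinite family of context steps $b\xrightarrow{f,B_i}b_i$ and triples $(a',b_i,C_i)\in R$, for $i\in I$, such that

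$$A\cap (C/f)\ \subseteq\ \bigcup_{i\in I}(B_i\cap C_i).$$

Define three monotone operators on conditional relations. In each case the mirror-image requirement on steps of $b$ is also imposed.

- $(a,b,C)\in F_{\rm ctx}(R)$ if every context step of $a$ is answered in $R$.
- $(a,b,C)\in F_{\rm rep}(R)$ if every representative step of $a$ is answered in $R$.
- $(a,b,C)\in F_{\rm env}(R)$ if, whenever $d\in C$ and $a\leadsto_d a'$, there is a step $b\leadsto_d b'$ with $a'\mathrel{R_d}b'$.

The first two are called $f_C$ and $f_R$ in [1]. A relation with $R\subseteq F(R)$ is called a *conditional*, *representative conditional* or *environment bisimulation*, according to the choice of $F$. Thus $R$ is an environment bisimulation exactly when each slice $R_d$ is an ordinary bisimulation for $\leadsto_d$.

For the first two operators, a relation with $R\subseteq F(uR)$ is a bisimulation *up to context*. For a monotone operator $G$, let $\nu G$ be the union of all $R$ with $R\subseteq G(R)$. *Conditional bisimilarity* is ${\sim}=\nu F_{\rm ctx}$.

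**Theorem 1** (Hülsbusch, König, Küpper, Stoltenow). *Let $F$ be either $F_{\rm ctx}$ or $F_{\rm rep}$, and let $R$ be any conditional relation.*

**(i)** *We have*
$${\sim}=\nu F_{\rm rep}=\nu(F_{\rm ctx}\circ u)=\nu(F_{\rm rep}\circ u).$$
*This relation is a conditional congruence. It is the largest conditional congruence that is an environment bisimulation.*

**(ii)** *The following are equivalent: $R\subseteq F(uR)$; $\ uR\subseteq F(uR)$; $\ uR$ is an environment bisimulation.*

**(iii)** *We have $F_{\rm ctx}(uR)=F_{\rm rep}(uR)$ and $uF_{\rm ctx}(R)=F_{\rm ctx}(R)$. Moreover, $u$ is $F$-compatible, that is, $uF(R)\subseteq F(uR)$.*

## 3. The proof

**Lemma 2.** *Let $X$ and $R$ be conditional relations.*

**(a)** *$X\subseteq F_{\rm ctx}(R)$ if and only if $uX\subseteq F_{\rm env}(R)$.*

**(b)** *If $R$ is closed, then $F_{\rm rep}(R)=F_{\rm ctx}(R)$.*

*Proof.* By the definitions, taking $A=P/c$ for the forward direction,

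$$af\leadsto_d a'\iff a\xrightarrow{f,A}a'\ \text{ for some }A\ni d. \tag{1}$$

Fix a triple $(a,b,C)$. We treat steps of $a$, the mirror case being identical. A step $a\xrightarrow{f,A}a'$ is answered in $R$ if and only if

$$\text{for each }d\in A\text{ with }fd\in C,\text{ there is }bf\leadsto_d b'\text{ with }a'\mathrel{R_d}b'. \tag{2}$$

Indeed, by (1) and the definition of $R_d$, such a $b'$ exists exactly when $d\in B\cap C'$ for some step $b\xrightarrow{f,B}b'$ and some $(a',b',C')\in R$. So (2) says that the family of all possible answers covers $A\cap(C/f)$.

(a) By (1), statement (2) holds for all context steps of $a$ if and only if

$$\text{whenever }fd\in C\text{ and }af\leadsto_d a',\text{ there is }bf\leadsto_d b'\text{ with }a'\mathrel{R_d}b'. \tag{3}$$

Together with its mirror image, (3) says that $(af,bf,C/f)\in F_{\rm env}(R)$ for every $f$. This proves (a).

(b) Representative steps are context steps, so it suffices to derive (3) assuming (2) for representative steps. Let $fd\in C$, and let $af=\ell c$, $a'=rc$ and $cd\in P$ for a rule $(\ell,r,P)$. Write $f=f_0g$ and $c=c_0g$ with $(f_0,c_0)\in\kappa(a,\ell)$. Then $gd\in P/c_0$ and $f_0gd\in C$. Apply (2) to the representative step $a\xrightarrow{f_0,\,P/c_0}rc_0$ and the environment $gd$. This gives $b_0$ with

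$$bf_0\leadsto_{gd}b_0\qquad\text{and}\qquad rc_0\mathrel{R_{gd}}b_0 .$$

Now move $g$ from the environment into the agents. A step $x\leadsto_{gd}y$ gives $xg\leadsto_d yg$, by appending $g$ to the context in which the rule is applied. Likewise $x\mathrel{R_{gd}}y$ gives $xg\mathrel{R_d}yg$, because $R$ is closed. Hence $bf\leadsto_d b_0g$ and $a'\mathrel{R_d}b_0g$, which is (3). ∎

*Proof of Theorem 1.* (ii) Since $uR$ is closed, Lemma 2 gives

$$X\subseteq F(uR)\iff uX\subseteq F_{\rm env}(uR).$$

Take $X=R$ and $X=uR$. In both cases the right side says that $uR$ is an environment bisimulation.

(iii) The first identity is Lemma 2(b). The right side of Lemma 2(a) is unchanged when $X$ is replaced by $uX$. Taking $X=F_{\rm ctx}(R)$ therefore shows that $F_{\rm ctx}(R)$ is closed for every $R$. So $F(uR)=F_{\rm ctx}(uR)$ is closed. It contains $F(R)$, and hence contains $uF(R)$.

(i) Let $M$ be the union of all closed environment bisimulations. It is closed, and it is an environment bisimulation because $F_{\rm env}$ is monotone. By (ii), $M\subseteq F(M)$. Also by (ii), $R\subseteq F(uR)$ implies $R\subseteq uR\subseteq M$. Hence, for both choices of $F$,

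$$M\subseteq\nu F\subseteq\nu(F\circ u)\subseteq M.$$

Every conditional congruence that is an environment bisimulation lies in $M$. It remains to show that $M$ is reflexive, symmetric and transitive. Consider the three relations

$$\{(a,a,C)\},\qquad \{(b,a,C):(a,b,C)\in M\},\qquad \{(a,c,C\cap D):(a,b,C),(b,c,D)\in M\}.$$

They are closed, the last because $(C\cap D)/f=(C/f)\cap(D/f)$. Their slices at $d$ are the identity, $M_d^{-1}$ and $M_d\circ M_d$. These are ordinary bisimulations for $\leadsto_d$, since $M_d$ is one. So all three relations lie in $M$. This gives reflexivity, symmetry and, with $D=C$, transitivity. ∎

Soundness for reactions [1, Theorem 4.9] is a special case.

**Corollary 3.** *If $R$ is a conditional bisimulation, then $\{(af,bf):(a,b,C)\in R,\ f\in C\}$ is a bisimulation for the reaction relation.*

*Proof.* Since $R\subseteq F_{\rm ctx}(uR)$, Theorem 1(ii) shows that $uR$ is an environment bisimulation. The stated relation is the union of its slices at identity arrows. ∎

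## 4. Finite families of answers

Remark 4.6 of [1] considers the variant in which the index set $I$ must be finite. It states that the theorems remain valid, except possibly the characterization by environment steps, which is left open. We recover the positive statements from Theorem 1 and show that the exception is real.

### 4.1. The same proof applies

Lemma 2 and Theorem 1 use an environment in only two ways: they prefix it with an arrow, and they test its membership in a condition. They therefore hold verbatim for any sets of "environments" on which arrows act, provided that $\mathrm{id}\,d=d$ and $(fg)d=f(gd)$.

The nested conditions over $J$ form a Boolean algebra, and shifts are Boolean homomorphisms. Call an ultrafilter of this algebra an *ideal environment* at $J$. Define

$$fU=\{C:C/f\in U\},\qquad C^*=\{U:C\in U\}.$$

The first formula is an action of arrows on ideal environments. The second interprets conditions as sets of ideal environments.

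**Proposition 4.** *Theorem 1 holds for finite families of answers, provided that environment bisimulations are taken over ideal environments. In particular, its assertions that do not mention environment bisimulations hold unchanged.*

*Proof.* The map $C\mapsto C^*$ preserves $\mathrm{true}$, intersections and shifts. Moreover,

$$C^*\subseteq\bigcup_{i\in I}D_i^*\iff C\subseteq\bigcup_{i\in I_0}D_i\ \text{ for some finite }I_0\subseteq I. \tag{4}$$

This is the usual compactness argument. An ultrafilter containing a finite union contains one of its terms. Conversely, if no finite union covers $C$, then $C$ and the complements of the $D_i$ generate a proper filter, which extends to an ultrafilter.

By (4), the map $C\mapsto C^*$ preserves and reflects inclusion. So passing to ideal environments changes neither conditional relations, nor $u$, nor context and representative steps. By (4) again, a step is answered over ideal environments exactly when it has a finite answer over actual ones. Now apply Theorem 1 with ideal environments. ∎

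### 4.2. Finite families do not suffice

**Proposition 5.** *There is a system with ten rules, finite nested conditions and $|\kappa(x,y)|\le1$ for all $x,y$, in which some triple $(\mathsf a,\mathsf b,\mathrm{true})\in{\sim}$ belongs to no conditional bisimulation with finite answer families. Hence Theorem 6.4 of [1] fails for the finite variant.*

*Proof.* Take the free category with objects $0,1$, arrows $\mathsf a,\mathsf b,\mathsf p,\mathsf e,\mathsf o:0\to1$, and a loop $t:1\to1$. If $xf=yc$, then one of the paths $f,c$ is a suffix of the other. So the commuting squares in which $f$ or $c$ is an identity form a representative class, with $|\kappa(x,y)|\le1$.

Identify the environment $t^n$ with $n\in\mathbb N$. The nested conditions over $1$ are generated by Boolean operations and translations (see the appendix). They are therefore exactly the finite and cofinite subsets of $\mathbb N$.

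Take the following eight rules, each with condition $\mathbb N$:

$$\mathsf a\to\mathsf p,\quad \mathsf a\to\mathsf e,\quad \mathsf a\to\mathsf o,\qquad \mathsf b\to\mathsf e,\quad \mathsf b\to\mathsf o,\qquad qt^2\to q\quad(q\in\{\mathsf p,\mathsf e,\mathsf o\}).$$

Add the two rules $(\mathsf p,\mathsf p,\{0\})$ and $(\mathsf e,\mathsf e,\{0,1\})$.

In environment $n$, each of $\mathsf pt^m,\mathsf et^m,\mathsf ot^m$ can decrease $m$ by $2$ when $m\ge2$. Their only other steps are self-loops: $\mathsf pt^m$ has one when $m+n=0$, and $\mathsf et^m$ has one when $m+n\le1$.

*The triple is in $\sim$.* Let $S_n$ consist of the identity pairs of agents at $1$ and the pairs

$$(\mathsf at^m,\mathsf bt^m)\ \text{ for all }m,\qquad(\mathsf pt^m,\mathsf et^m)\ \text{ for }m+n\text{ even},\qquad(\mathsf pt^m,\mathsf ot^m)\ \text{ for }m+n\text{ odd}.$$

This is a bisimulation for $\leadsto_{t^n}$. For the last two kinds of pair, decreasing $m$ preserves parity, and either both agents have a self-loop or neither does. For the first kind, the step from $\mathsf at^m$ to $\mathsf pt^m$ is matched by the step to $\mathsf et^m$ or $\mathsf ot^m$, according to the parity of $m+n$. Every other step is matched by one with the same target.

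Let $R=\{(x,y,C):x\mathrel{S_n}y\text{ for all }n\in C\}$, with $x,y$ agents at $1$. This relation is closed, since $x\mathrel{S_{k+n}}y$ implies $xt^k\mathrel{S_n}yt^k$. Its slice at $t^n$ is $S_n$, since $\{n\}$ is a condition. By Theorem 1(ii), $(\mathsf a,\mathsf b,\mathbb N)\in R\subseteq{\sim}$.

*Finite answers fail.* Suppose that a conditional bisimulation containing this triple answers $\mathsf a\xrightarrow{\mathrm{id},\mathbb N}\mathsf p$ by a finite family. It then contains finitely many triples $(\mathsf p,q_i,C_i)$, with $q_i\in\{\mathsf e,\mathsf o\}$, whose conditions cover $\mathbb N$. Some $C_i$ is infinite, hence cofinite. By Corollary 3, $\mathsf pt^n$ and $q_it^n$ are bisimilar for reactions for all large $n$.

But $\mathsf pt^n$ has an infinite sequence of reactions exactly when $n$ is even, whereas $\mathsf et^n$ always has one and $\mathsf ot^n$ never does. This is a contradiction. ∎

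## Appendix: nested conditions are closed under shift

This fact is from [3] and is part of the setup of [1]. We include the proof to keep the paper self-contained.

A nested condition over $J$ has the form $(J,\exists,S)$ or $(J,\forall,S)$. Here $S$ is a finite, possibly empty, set of pairs $(h,D)$, where $h:J\to J'$ and $D$ is a previously constructed condition over $J'$. Put $hD=\{hg:g\in D\}$, and let a bar denote complement. By the definition of satisfaction, the two conditions denote, respectively,

$$\bigcup_{(h,D)\in S}hD\qquad\text{and}\qquad\overline{\bigcup_{(h,D)\in S}h\overline D}.$$

So nested conditions are exactly the sets generated from the empty sets by finite unions, complements and prefixing $D\mapsto hD$. In particular, they form a Boolean algebra over each object.

Shift commutes with unions and complements. For prefixing, note that $hg=fd$ holds exactly when $g=\alpha\gamma$ and $d=\beta\gamma$ for some $(\alpha,\beta)\in\kappa(h,f)$ and some $\gamma$. Hence

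$$(hD)/f=\bigcup_{(\alpha,\beta)\in\kappa(h,f)}\beta\,(D/\alpha).$$

Closure under all shifts follows by induction on the construction of the condition.

The last union is finite when the sets $\kappa(h,f)$ are finite. Otherwise the definition of shift in [1] itself requires infinitely branching conditions, and the same induction applies with those unions allowed.
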